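\documentclass[11pt,a4paper]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\res}{\upharpoonright}

\begin{document}
\title[Diagonal coding and strong minimal covers]{Diagonal coding and
strong minimal covers for hyperimmune-free degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020MSC: 03D28.}

\begin{abstract}
We give a short, self-contained proof of Lewis's theorem that a
hyperimmune-free degree has a strong minimal cover unless it is fixed
point free. Information is coded into a path through a tree by making its
initial segments either meet or avoid the values $\varphi_e(e)$.
\end{abstract}

\maketitle

\section{Introduction}

For sets $A,B\subseteq\omega$, the relation $A\leq_T B$ holds when some
algorithm with oracle $B$ decides membership in $A$. Sets which compute
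one another have the same Turing degree, and $\leq_T$ partially orders the
degrees. A problem going back to Spector \cite{Sp} is to determine when
the degrees less than or equal to a given one can be extended, by adding a
single new greatest element, to a larger initial segment.

\begin{defin}
A \textbf{strong minimal cover} of a degree $\mathbf{a}$ is a degree
$\mathbf{b}>\mathbf{a}$ such that $\mathbf{c}<\mathbf{b}$ implies
$\mathbf{c}\leq\mathbf{a}$.
\end{defin}

The strong minimal covers of $\mathbf{0}$ are the minimal degrees, and
Yates asked whether each of these has a strong minimal cover in its turn.
Ishmukhametov \cite{Is} obtained such covers for all c.e.\ traceable
degrees. A second sufficient condition was found by Lewis. It involves the
following two notions, where $\varphi_e$ denotes the $e$th partial
computable function.

\begin{defin}
A set $A$, or its degree, is \textbf{hyperimmune-free} (or
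$\mathbf{0}$-\textbf{dominated}) if each function $g\leq_T A$ is majorized
by a computable function. It is \textbf{fixed point free} (FPF) if some
function $f\leq_T A$ has $\varphi_{f(n)}\neq\varphi_n$ for every $n$.
\end{defin}

\begin{theo}[Lewis {\cite[Theorem 4.3]{Le}}]\label{main}
If $\mathbf{a}$ is hyperimmune-free and is not FPF, then $\mathbf{a}$ has
a strong minimal cover.
\end{theo}

Neither hypothesis can be omitted. The 2-generic degrees are not FPF, and
by Jockusch \cite{Jo} they have no strong minimal cover. A theorem of
Ku\v{c}era gives hyperimmune-free degrees with no strong minimal cover
(see \cite[Section 3]{Le}). In a recent preprint Srinivasan \cite{Sr}
constructs one which is also minimal, so answering Yates' question in the
negative. By theorem \ref{main} any such example has to be FPF.

\vspace{4pt}
Our purpose is to give a simpler proof of theorem \ref{main}. The only
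earlier proof known to us is the original one, which has two parts. The
first, \cite[Section 5]{Le}, is a short argument by Spector forcing. It
reduces the theorem to finding, inside each $A$-computable perfect tree
$T$, an $A$-computable perfect subtree whose paths all compute $A$. We keep
this reduction, and prove it in section 3 in the form that we need.

The difficulty lies in finding the subtree. For this Lewis considers the
versions of $T$ computed by all possible initial segments of the oracle. A
characterization of the non-FPF degrees, proved by way of c.e.\ traces,
cuts these possibilities down to a `thin' c.e.\ set
\cite[Theorem 4.2]{Le}. A weighted counting induction then selects
pairwise incompatible strings from all the surviving versions of $T$ at
once, and a construction in stages makes each selected string point back
to the oracle it came from \cite[Section 6]{Le}.

None of these steps is needed here. We work with the true tree $T$ alone,
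and code one bit at a time. Regard $\varphi_e(e)$ as a guess at an initial
segment of the path. To code a 1, keep to the left in $T$: this path is
$A$-computable and $A$ is not FPF, so some guess will be correct. To code a
0, use the $e$th branching of $T$ to make the $e$th guess wrong.
Hyperimmune-freeness supplies computable bounds which let the two cases be
told apart without knowledge of $T$.

\vspace{4pt}
The separate ingredients of this coding have precedents. Comparing initial
segments with the values $\varphi_e(e)$, and using a domination hypothesis
to bound the wait for an agreement, are both devices found in
Kjos-Hanssen, Merkle and Stephan \cite{KMS}. See also the work of Stephan
and Yu \cite{SY} on lowness for weak genericity. Lemma \ref{zero} is a
finite relative of the fact that a tree which branches at a computable rate
has a complex path, for which see Binns \cite{Bi}. What we believe to be new
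is the use of agreement and disagreement as the two letters of a code. The
proof below does not depend on any result from the papers cited.

\vspace{4pt}
Strings are binary, and are identified with natural numbers by a fixed
effective coding. The empty string is $\lambda$. We let
$\{\Psi_s\}_{s\in\omega}$ list the $\{0,1\}$-valued Turing functionals. As
usual, each functional $\Psi$ is given by a computable map on strings which
preserves $\subseteq$, with $\Psi(X)=\bigcup_n\Psi(X\res n)$.

\begin{defin}
A \textbf{tree} is a function $T:2^{<\omega}\rightarrow 2^{<\omega}$ such
that, for every $\sigma$, the strings $T(\sigma0)$ and $T(\sigma1)$ are
incompatible extensions of $T(\sigma)$. For $X\in2^{\omega}$ we put
$T(X)=\bigcup_n T(X\res n)$, and we let $[T]=\{T(X):X\in 2^{\omega}\}$.
\end{defin}

A tree preserves both extension and incompatibility, and satisfies
$|T(\sigma)|\geq|\sigma|$. The set $[T]$ is non-empty and compact. If $T$
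and $R$ are trees then so is $T\circ R$, and $[T\circ R]\subseteq[T]$.

\section{Degrees which are not FPF}

We need just one fact about these degrees. It is the easy direction of the
equivalence between computing an FPF function and computing a diagonally
non-recursive one, due to Jockusch, Lerman, Soare and Solovay \cite{JLSS}.

\begin{lem}\label{agree}
If $A$ is not FPF and $g\leq_T A$, then $\varphi_e(e)\downarrow=g(e)$ for
infinitely many $e$.
\end{lem}

\begin{proof}
If not, then after changing finitely many values of $g$ we may suppose that
there is no such $e$ at all. By the s-m-n theorem there is a computable $d$
with $\varphi_{d(n)}(x)\simeq\varphi_n(0)$ for all $n$ and $x$, and there
is $f\leq_T A$ such that $\varphi_{f(n)}$ is the constant function with
value $g(d(n))$. As $A$ is not FPF, $\varphi_{f(n)}=\varphi_n$ for some
$n$. But then $\varphi_{d(n)}(d(n))=\varphi_n(0)=g(d(n))$, a contradiction.
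\end{proof}

\section{Obtaining a cover from a coding}

Consider the following property of a set $A$.

\vspace{4pt}\noindent
$(\ast)$ \emph{For every $A$-computable tree $T$ there are an
$A$-computable tree $R$ and a Turing functional $\Theta$ such that
$\Theta(T(R(X)))=X$ for all $X\in2^{\omega}$.}

\vspace{4pt}\noindent
The point is that $\Theta$ has no access to $A$. This property plays the
part of $(\dagger)$ in \cite[Section 5]{Le}, and the next proof follows the
argument given there.

\begin{lem}\label{cover}
If $A$ satisfies $(\ast)$ then its degree has a strong minimal cover.
\end{lem}

\begin{proof}
It suffices to find $B\geq_T A$ which meets, for every $s$, the
requirements
\begin{enumerate}
\item[$\mathcal{P}_s$:] $B\neq\Psi_s(A)$,
\item[$\mathcal{R}_s$:] if $\Psi_s(B)$ is total then $\Psi_s(B)\leq_T A$ or
$B\leq_T\Psi_s(B)$.
\end{enumerate}
We define $A$-computable trees $T_s$ such that $[T_{s+1}]\subseteq[T_s]$
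and every $B\in[T_{s+1}]$ meets $\mathcal{P}_s$ and $\mathcal{R}_s$. We
begin with $T_0(\sigma)=(A\res|\sigma|)\oplus\sigma$, so that
$T_0(X)=A\oplus X$. By compactness there will then be some
$B\in\bigcap_s[T_s]$, and this $B$ is as required.

Suppose given $T_s$. Choose $i<2$ such that $T_s(i)$ is not an initial
segment of $\Psi_s(A)$, and put $T(\sigma)=T_s(i\sigma)$. All members of
$[T]$ meet $\mathcal{P}_s$. For $\mathcal{R}_s$ there are two cases.

\vspace{4pt}\noindent\textbf{Case 1}. For some $\sigma$, the strings
$\Psi_s(T(\tau))$ with $\tau\supseteq\sigma$ are pairwise compatible. Put
$T_{s+1}(\rho)=T(\sigma\rho)$. If $B\in[T_{s+1}]$ and $\Psi_s(B)$ is total,
then $\Psi_s(B)$ is the union of these strings. Since $A$ can enumerate
them, $\Psi_s(B)\leq_T A$.

\vspace{4pt}\noindent\textbf{Case 2}. Every $\sigma$ has a pair of
extensions whose images under $\Psi_s\circ T$ are incompatible. Any such
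extensions are themselves incompatible. Let $U(\lambda)=\lambda$, and let
$U(\rho0),U(\rho1)$ be the first such pair of extensions of $U(\rho)$. Then
$U$ and $V=\Psi_s\circ T\circ U$ are both $A$-computable trees. Apply
$(\ast)$ to $V$ to obtain $R$ and $\Theta$, and put
\[ T_{s+1}=T\circ U\circ R\circ T_0. \]
If $B=T_{s+1}(X)$ then $\Psi_s(B)=V(R(A\oplus X))$, and therefore
\[ B\leq_T A\oplus X=\Theta(\Psi_s(B))\leq_T\Psi_s(B). \qedhere \]
\end{proof}

\section{Proving theorem \ref{main}}

Let $A$ be hyperimmune-free and not FPF. By lemma \ref{cover} it remains to
verify $(\ast)$, so fix an $A$-computable tree $T$.

\subsection{Meeting and avoiding the guesses}
Since $A$ is hyperimmune-free, there is a computable function $\ell$ with
$\ell(e)\geq|T(\sigma)|$ for all $\sigma$ of length $e+1$. In particular
$\ell(e)>e$. For any $X,X'\in2^{\omega}$ we have
\begin{equation}\label{det}
T(X)\res\ell(e)=T(X')\res\ell(e)\ \Longrightarrow\ X(e)=X'(e),
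\end{equation}
because the left hand side makes $T(X\res(e+1))$ and $T(X'\res(e+1))$
compatible.

\begin{defin}
Let $m<n$, and let $Y$ be a set or a string of length at least $n$. We say
that $Y$ is \textbf{guessed between $m$ and $n$} if there is $e\geq m$
with $\ell(e)\leq n$ such that $\varphi_e(e)$ converges within $n$ steps to
$Y\res\ell(e)$.
\end{defin}

Any such $e$ is less than $n$. Whether $Y$ is guessed between $m$ and $n$
can therefore be decided, with no oracle, from $m$, $n$ and $Y\res n$. The
next two lemmas show that above any node of $T$ we can bring about either
answer.

\begin{lem}\label{zero}
If $m<n$ then every $\sigma$ of length $m$ has an extension $\tau$ of
length $n$ such that $T(\tau)$ is not guessed between $m$ and $n$.
\end{lem}

\begin{proof}
Let $m\leq e<n$. By (\ref{det}), all those $X$ for which
$\varphi_e(e)\downarrow=T(X)\res\ell(e)$ have the same bit $X(e)$. Let
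$\tau(e)$ be the opposite bit, or $0$ if there is no such $X$. Then for
$X\supset\tau$ no $e$ can witness that $T(X)$ is guessed between $m$ and
$n$, and $T(\tau)\res n=T(X)\res n$.
\end{proof}

\begin{lem}\label{one}
There is a computable function $h$, with $h(m)>m$, such that every $\sigma$
of length $m$ has an extension $\tau$ of length $h(m)$ for which $T(\tau)$
is guessed between $m$ and $h(m)$.
\end{lem}

\begin{proof}
For $\sigma$ of length $m$ let $Y_{\sigma}=T(\sigma0^{\omega})$. This set
is $A$-computable, uniformly in $\sigma$. Lemma \ref{agree}, applied to the
function $e\mapsto Y_{\sigma}\res\ell(e)$, gives $e\geq m$ with
$\varphi_e(e)\downarrow=Y_{\sigma}\res\ell(e)$. So $Y_{\sigma}$ is guessed
between $m$ and some $n$, and this remains true when $n$ is increased. With
oracle $A$ we can thus find the least $n>m$ which works for all $2^m$
strings $\sigma$. Call it $g(m)$. Since $A$ is hyperimmune-free, some
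computable $h$ majorizes $g$. Now $\tau=\sigma0^{h(m)-m}$ is as required,
since $T(\tau)\res h(m)=Y_{\sigma}\res h(m)$.
\end{proof}

\subsection{Defining $\Theta$ and $R$}
Let $n_0=0$ and $n_{k+1}=h(n_k)$. This sequence is computable, so we obtain
a Turing functional by setting
\[
\Theta(Y;k)=
\begin{cases}
1&\text{if $Y$ is guessed between $n_k$ and $n_{k+1}$,}\\
0&\text{otherwise.}
\end{cases}
\]
The value $\Theta(Y;k)$ is determined by $Y\res n_{k+1}$.

We define $R$ so that it takes strings of length $k$ to strings of length
$n_k$. Let $R(\lambda)=\lambda$. For $\rho$ of length $k$ and $i<2$, let
$R(\rho i)$ be the lexicographically least $\tau\supset R(\rho)$ of length
$n_{k+1}$ with $\Theta(T(\tau);k)=i$. Such a $\tau$ exists, by lemma
\ref{zero} if $i=0$ and by lemma \ref{one} if $i=1$, and $A$ can find it by
testing the finitely many candidates. The strings $R(\rho0)$ and $R(\rho1)$
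are distinct and of equal length, so $R$ is an $A$-computable tree.

For any $X$ and $k$, the set $T(R(X))$ extends $T(R(X\res(k+1)))$, and
hence $\Theta(T(R(X));k)=X(k)$. Thus $A$ satisfies $(\ast)$, and theorem
\ref{main} is proved. \qed

\begin{thebibliography}{JLSS89}

\bibitem[Bin08]{Bi} S.~Binns, $\Pi^0_1$ classes with complex elements,
\emph{J. Symbolic Logic} 73 (2008), 1341--1353.

\bibitem[Ish99]{Is} S.~Ishmukhametov, Weak recursive degrees and a problem
of Spector, in \emph{Recursion Theory and Complexity (Kazan, 1997)},
de Gruyter, Berlin, 1999.

\bibitem[Joc80]{Jo} C.~G. Jockusch, Jr., Degrees of generic sets, in
\emph{Recursion Theory: its Generalisations and Applications}, London Math.
Soc. Lecture Note Ser. 45, Cambridge University Press, 1980, 110--139.

\bibitem[JLSS89]{JLSS} C.~G. Jockusch, Jr., M.~Lerman, R.~I. Soare and
R.~M. Solovay, Recursively enumerable sets modulo iterated jumps and
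extensions of Arslanov's completeness criterion, \emph{J. Symbolic Logic}
54 (1989), 1288--1323.

\bibitem[KMS11]{KMS} B.~Kjos-Hanssen, W.~Merkle and F.~Stephan, Kolmogorov
complexity and the Recursion Theorem, \emph{Trans. Amer. Math. Soc.} 363
(2011), 5465--5480.

\bibitem[Lew07]{Le} A.~E.~M. Lewis, $\Pi^0_1$ classes, strong minimal
covers and hyperimmune-free degrees, \emph{Bull. London Math. Soc.} 39
(2007), 892--910; arXiv:0711.0287.

\bibitem[Spe56]{Sp} C.~Spector, On degrees of recursive unsolvability,
\emph{Ann. of Math.} 64 (1956), 581--592.

\bibitem[Sri26]{Sr} K.~Srinivasan, Resolution of Yates's Problem: minimal
degrees without strong minimal covers, preprint, 2026, arXiv:2612.30458.

\bibitem[SY06]{SY} F.~Stephan and L.~Yu, Lowness for weakly 1-generic and
Kurtz-random, in \emph{Theory and Applications of Models of Computation},
Lecture Notes in Comput. Sci. 3959, Springer, 2006, 756--764.

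\end{thebibliography}

\end{document}
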